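# Analytic functors between toposes, without infinite limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Fiore described the analytic functors between presheaf categories over groupoids by the preservation of filtered colimits and of certain infinite limits. We remove both the groupoids and the infinite limits. A functor between arbitrary Grothendieck toposes is analytic iff it preserves sifted colimits, Kuratowski-finite maps, quasi-pullbacks along such maps, and one equaliser $2\to3\rightrightarrows2$. These four conditions are independent. For $n$-toposes with $2\le n\le\infty$ the corresponding theorem needs no equaliser. Over groupoids, preservation of quasi-pullbacks, finite maps and the equaliser already suffices, provided that there is no measurable cardinal, and this proviso is necessary. We also show that Fiore's criterion by cofiltered limits requires a chain condition, which we determine exactly.

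## 1. Introduction

An endofunctor of $\mathbf{Set}$ is analytic, in the sense of A. Joyal [12], if it is the sum of a power series
$$X\longmapsto \sum_{n\in\mathbb N}(P_n\times X^n)/\mathfrak S_n$$
whose coefficients $P_n$ are sets with actions of the symmetric groups. Joyal recognised these functors by the preservation of filtered colimits, cofiltered limits and quasi-pullbacks. The last two conditions can be traded for wide quasi-pullbacks; see R. Hasegawa [10] and J. Adámek and J. Velebil [2].

M. Fiore, N. Gambino, M. Hyland and G. Winskel [6] extended the notion to functors between arbitrary presheaf categories (see also [7]). For presheaf categories over *groupoids*, the main theorem of M. Fiore [5, Theorem 6.8] asserts the equivalence of:

- (a) being analytic;
- (b) preserving filtered colimits and wide quasi-pullbacks;
- (c) preserving filtered colimits, quasi-pullbacks and cofiltered limits.

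These criteria fail over other categories. For example, the functor sending a span of sets to its pushout is analytic but does not preserve monomorphisms. R. Paré [14] found a necessary condition that holds in general, the preservation of complemented subobjects and their inverse images. M. Weber [16] and R. Garner and T. Hirschowitz [8] studied a different extension of Joyal's notion, based on generic factorisations. D. Gepner, R. Haugseng and J. Kock [9] treated presheaves of spaces over $\infty$-groupoids, where the criterion is the preservation of sifted colimits and weakly contractible limits.

We characterise analytic functors between all Grothendieck toposes, and hence between all presheaf categories, using only finite limits. They are the functors that preserve sifted colimits, Kuratowski-finite maps, quasi-pullbacks along such maps, and the equaliser
$$\{0,2\}\hookrightarrow\{0,1,2\}\overset{d_0}{\underset{d_1}{\rightrightarrows}}\{0,1\},\qquad d_0=(0,0,1),\quad d_1=(0,1,1)\tag{E}$$
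of the two monotone surjections (Theorem 6.1). As far as we know, this is new even for $\mathbf{Set}$. The point is that (E) and the pigeonhole principle bound the arity of an element, which is what infinite limits were previously used for.

Returning to groupoids, we recover and sharpen the equivalence of (a) and (b) (Theorem 7.3). The implication from (a) to (c) turns out to be false for the group $\mathbb Z$. Condition (c) describes exactly the analytic functors whose stabilisers satisfy the descending chain condition on subgroups (Corollary 7.4). We also show that filtered colimits can be left out of our criteria precisely when there is no measurable cardinal (Theorem 7.5). Finally, a functor between $n$-toposes, $2\le n\le\infty$, is analytic iff it preserves sifted colimits, finite coverings and pullbacks along finite coverings (Theorem 8.2).

The plan of recovering coefficients from generic elements is that of [12] and [5]. Supports of elements of set functors go back to V. Trnková [15], and the role of complemented subobjects was brought out in [14]. For $\mathbf{Set}$, the preservation of (E) is closely related to the fact that analytic functors lift to partial orders [4]. The ultrafilter argument in Theorem 7.5 follows [15] and A. Blass [3].

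## 2. Analytic functors

Until Section 8, $\mathcal E$ and $\mathcal E'$ are Grothendieck toposes. We write $I\cdot X$ for the copower of an object $X$ by a set $I$, abbreviate $I\cdot1$ to $I$, and put $n=\{0,\dots,n-1\}$. Thus (E) is an equaliser in every topos. A *cover* is a jointly epimorphic small family.

Arguments with elements take place in the internal logic, so existence and disjunction are local. Case distinctions are made only for complemented subobjects.

A commutative square is a *quasi-pullback* if its comparison map to the pullback is epi. It is a quasi-pullback *along* $f$ if $f$ is a leg of its cospan. A natural transformation is *quasi-cartesian* at $f$ if its naturality square at $f$ is a quasi-pullback. Every epi in a topos is the coequaliser of its kernel pair, so functors preserving reflexive coequalisers preserve epis.

For a category $\mathcal C$, let $!\mathcal C$ be the category of finite families $(X_i)_{i\in I}$ of objects. A morphism to $(Y_j)_{j\in J}$ is a bijection $\sigma:I\to J$ together with maps $X_i\to Y_{\sigma i}$. Let $\mathbf B$ be the groupoid of finite sets. For any functor $M:{!\mathcal E}\to\mathcal E'$, put
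$$\widetilde M X=\operatorname*{colim}_{I\in\mathbf B}M\big((X)_{i\in I}\big)=\sum_{n\in\mathbb N}M(\underbrace{X,\dots,X}_n)/\mathfrak S_n.\tag{2.1}$$

**Definition 2.1.** A *coefficients functor* is a functor $M:{!\mathcal E}\to\mathcal E'$ that preserves small colimits in each variable separately. A functor $\mathcal E\to\mathcal E'$ is *analytic* if it is isomorphic to $\widetilde M$ for some coefficients functor $M$.

For presheaf categories this is the notion of [5, 6]. For $A\in{!\mathbb A}$, write $\mathrm SA=\sum_i\mathrm y(A_i)$ in $\widehat{\mathbb A}$.

**Proposition 2.2.** *For small categories $\mathbb A$ and $\mathbb B$, a functor $F:\widehat{\mathbb A}\to\widehat{\mathbb B}$ is analytic iff, for some $P:{!\mathbb A}\to\widehat{\mathbb B}$,*
$$F\,X\,b\cong\int^{A\in!\mathbb A}P\,A\,b\times\widehat{\mathbb A}[\mathrm SA,X].\tag{2.2}$$

*Proof.* Apply the universal property of $\widehat{\mathbb A}$ in each variable. It shows that coefficients functors $M$ correspond, by restriction along the Yoneda embedding, to functors $P$, with
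$$M(X_1,\dots,X_n)\,b=\int^{a_1,\dots,a_n}P(a_1,\dots,a_n)\,b\times\prod_iX_i(a_i).$$
Putting all $X_i=X$ and dividing by $\mathfrak S_n$ gives the part of (2.2) indexed by families of size $n$. ∎

## 3. Finite maps

**Definition 3.1.** An *enumeration* of $f:Y\to X$ over $u:U\to X$ is a finite, possibly empty, family of maps $s_i:U\to Y$ with $fs_i=u$, such that $f(y)=u(t)$ implies $y=s_i(t)$ for some $i$. The map $f$ is *finite* if it has enumerations over all members of some cover of $X$.

This is Kuratowski-finiteness in $\mathcal E/X$ (see [11, D5.4]), but we only use the definition just given. In a presheaf category it can be tested over representables. There, $f$ is finite iff every $x\in X(a)$ has finite fibre and every restriction map $f^{-1}(x)\to f^{-1}(x\cdot\alpha)$ is onto. Over a groupoid the second condition is automatic.

Enumerations can be restricted and pulled back, so finite maps are stable under pullback. *The image of a complemented subobject $C$ under a finite map is complemented*: over $U$ it is the finite union $\bigcup_is_i^{-1}C$, and being complemented is a local property.

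A *trivial covering* is a map isomorphic to a sum of codiagonals $\sum_\alpha k_\alpha\cdot U_\alpha\to\sum_\alpha U_\alpha$ with $k_\alpha\in\mathbb N$. Trivial coverings are finite and stable under pullback. They include the coproduct injections, and the maps $u\cdot X$ for $u$ a function between finite sets.

**Lemma 3.2.** *Let $L:\mathcal E\to\mathcal E'$ preserve colimits and let $f:Y\to X$ be finite. If $(s_i)$ enumerates $f$ over $u:U\to X$, then $(Ls_i)$ enumerates $Lf$ over $Lu$.*

*Proof.* Include $u$ and its enumeration in a cover $(u_\alpha:U_\alpha\to X)$ with enumerations $(s_{\alpha,i})_i$. The functor $L$ preserves covers, and
$$\sum_{\alpha,\beta}L(U_\alpha\times_XU_\beta)\rightrightarrows\sum_\alpha LU_\alpha\to LX\tag{3.1}$$
is a coequaliser. For $t\in LU_\alpha$, let $E(t)=\{Ls_{\alpha,i}(t)\}_i$, an element of the power object of $LY$.

Let $w\in L(U_\alpha\times_XU_\beta)$ have projections $t$ and $t'$. Fix $i$, and let $W_j\subseteq U_\alpha\times_XU_\beta$ be the equaliser of $s_{\alpha,i}\pi_1$ and $s_{\beta,j}\pi_2$. The $W_j$ form a cover. So $w$ comes from some $LW_j$, and then $Ls_{\alpha,i}(t)=Ls_{\beta,j}(t')$. By symmetry, $E(t)=E(t')$. It follows from (3.1) that $E(t)$ depends only on the image of $t$ in $LX$.

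Now suppose $Lf(y)=Lu(t)$. The $s_{\beta,j}$ cover $Y$, so $y=Ls_{\beta,j}(t')$ for some $\beta,j,t'$. The elements $t$ and $t'$ have the same image in $LX$. Hence $y\in E(t')=E(t)$. ∎

Let $F=\widetilde M$ for a coefficients functor $M$. Given maps $u_r:U_r\to X$, write
$$[u_1,\dots,u_n]:M(U_1,\dots,U_n)\to FX$$
for $M(u_1,\dots,u_n)$ followed by the colimit injection. These maps cover $FX$ as $n$ varies and the $u_r$ range over a cover of $X$.

**Lemma 3.3.** *Let $f:Y\to X$ be finite, and let $(s_{r,i})_i$ enumerate $f$ over $u_r$ for $1\le r\le n$. Then the maps $[s_{1,i_1},\dots,s_{n,i_n}]$ enumerate $Ff$ over $[u_1,\dots,u_n]$.*

*Proof.* Suppose $Ff(y)=[u_1,\dots,u_n](t)$. Take a representative $y_n\in M(Y,\dots,Y)$ of $y$. After applying a permutation, we may assume $M(f,\dots,f)(y_n)=M(u_1,\dots,u_n)(t)$. Let $y_r$ be obtained from $y_n$ by applying $f$ in the last $n-r$ variables. We show by induction on $r$ that, for suitable indices,
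$$y_r=M(s_{1,i_1},\dots,s_{r,i_r},u_{r+1},\dots,u_n)(t).$$
This holds for $r=0$. For the inductive step, let $L=M(Y,\dots,Y,-,X,\dots,X)$, with the free variable in place $r+1$, and let
$$t'=M(s_{1,i_1},\dots,s_{r,i_r},\mathrm{id},u_{r+2},\dots,u_n)(t).$$
Then $Lf(y_{r+1})=y_r=Lu_{r+1}(t')$. Lemma 3.2 gives $y_{r+1}=Ls_{r+1,i}(t')$ for some $i$, as required. ∎

Call a pair $p,q:X\rightrightarrows Y$ *graded* if there are a map $w:Y\to\mathbb N$ and a decomposition $X=Z+W$ such that $p=q$ on $Z$ and $wp<wq$ on $W$. Its equaliser is then $Z$. The pair in (E) is graded.

**Proposition 3.4.** *Analytic functors preserve sifted colimits, finite maps, quasi-pullbacks along finite maps, and graded pairs together with their equalisers.*

*Proof.* Let $F=\widetilde M$. For a sifted category $\mathbb D$ the diagonals $\mathbb D\to\mathbb D^n$ are final, so $F$ preserves sifted colimits. In particular it preserves epis. It preserves finite maps by Lemma 3.3.

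Let $f:Y\to X$ be finite and $g:Z\to X$ arbitrary. Choose a cover $(v_\alpha)$ of $Z$ with enumerations $(s_{\alpha,i})_i$ of $f$ over $gv_\alpha$. Suppose $Fg(z)=Ff(y)$, and write $z=[v_{\alpha_1},\dots,v_{\alpha_n}](t)$. By Lemma 3.3, $y=[s_{\alpha_1,i_1},\dots,s_{\alpha_n,i_n}](t)$ for some indices. Then
$$[\langle v_{\alpha_1},s_{\alpha_1,i_1}\rangle,\dots,\langle v_{\alpha_n},s_{\alpha_n,i_n}\rangle](t)\in F(Z\times_XY)$$
lies over both $z$ and $y$. Since $F$ preserves epis, it preserves quasi-pullbacks along $f$.

Finally, let $p,q$ be graded by $w$, with $X=Z+W$. Put $Y_k=w^{-1}(k)$. Define $\bar w:FY\to\mathbb N$ to have value $k_1+\dots+k_n$ on the summand $M(Y_{k_1},\dots,Y_{k_n})$; this is invariant under permutations. Split $X$ into the summands $X_{k,l}$, for $k\le l$, on which $(wp,wq)=(k,l)$. Thus $Z=\sum_kX_{k,k}$.

On $M(X_{k_1,l_1},\dots,X_{k_n,l_n})$, the maps $\bar w\,Fp$ and $\bar w\,Fq$ have values $\sum k_r$ and $\sum l_r$. The summands with $k_r=l_r$ for all $r$ make up $M(Z,\dots,Z)$, and on all others $\sum k_r<\sum l_r$. So $Fp,Fq$ is graded, with equaliser $FZ$. ∎

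## 4. Generic elements

We first study functors defined on the category $\mathbf{Fin}$ of finite sets and all functions.

**Definition 4.1.** A functor $T:\mathbf{Fin}\to\mathcal E'$ is *admissible* if it sends pullbacks to quasi-pullbacks, and the image of a complemented subobject under any $Tu$ is complemented.

Let $T$ be admissible. Applying it to kernel pairs shows that it sends injections to monos. It therefore preserves pullbacks along injections. For $S\subseteq I$ we regard $TS$ as a complemented subobject of $TI$, and we have $T(S\cap S')=TS\cap TS'$.

Hence each $x\in TI$ has a *support* $\operatorname{supp}x$, the least $S$ with $x\in TS$. The object $TI$ is the coproduct of the subobjects on which the support is constant. For $u:I\to J$ we have $Tu(x)\in TS$ iff $x\in T(u^{-1}S)$, and so
$$\operatorname{supp}Tu(x)=u(\operatorname{supp}x).\tag{4.1}$$

Call $x\in TI$ *full* if $\operatorname{supp}x=I$. Let $R_n\subseteq T1$ be the image of the full elements of $Tn$. These subobjects are complemented, $R_0\cup R_1=T1$, and $R_1\supseteq R_2\supseteq\cdots$ by (4.1).

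**Definition 4.2.** An element $x\in TI$ is *generic* if it is full and is not of the form $Tu(y)$ with $u:I+1\to I$ and $y$ full. The functor $T$ is *bounded* if the complements of the $R_n$, for $n\ge1$, cover $T1$.

The generic elements form a complemented subobject $G_I\subseteq TI$, and bijections of finite sets preserve them.

**Lemma 4.3.** *Let $T$ be admissible.*

1. *For $u:I\to J$, the subobject $(Tu)^{-1}G_J$ is the disjoint union of the $Ts(G_J)$, where $s$ ranges over the sections of $u$.*
2. *If $x\in G_I$ and $x'\in G_J$ have the same image in $T1$, then $x'=T\sigma(x)$ for a bijection $\sigma:I\to J$.*
3. *If $T$ is bounded, every $t\in T1$ is the image of a generic element.*

*Proof.* (1) Let $x=Tu(y)$ be generic and let $S=\operatorname{supp}y$. By (4.1), $u$ maps $S$ onto $J$. If $|S|>|J|$, then $u|_S$ factors through a surjection $S\to J+1$. The image of $y$ in $T(J+1)$ would be full and would map to $x$, which is impossible. So $S$ is the image of a unique section $s$, and $y=Ts(x')$ for some $x'$. Applying $Tu$ gives $x'=x$. Conversely, for generic $x$, the element $Ts(x)$ lies over $x$ and has support $s(J)$.

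(2) By admissibility, some $z\in T(I\times J)$ projects to $x$ and to $x'$. By (1), $\operatorname{supp}z$ projects bijectively onto both $I$ and $J$. It is thus the graph of a bijection $\sigma$, and $z=T\langle\mathrm{id},\sigma\rangle(x)$. Hence $x'=T\sigma(x)$.

(3) The $R_n$ are complemented, so there is a least $n\ge0$ with $t\notin R_{n+1}$. Then $t\in R_n$, and any full element of $Tn$ over $t$ is generic. ∎

**Lemma 4.4.** *Let $\theta:T'\Rightarrow T$ be a transformation between admissible functors that is quasi-cartesian at every map. Then $x$ is generic iff $\theta x$ is generic. If $T$ is bounded, so is $T'$.*

*Proof.* The naturality squares at inclusions give $\operatorname{supp}\theta x=\operatorname{supp}x$. This implies the claim about boundedness. The square at $u:I+1\to I$ then shows that $x$ has a full preimage under $T'u$ iff $\theta x$ has one under $Tu$. ∎

The next result takes the place of the arguments with infinite limits in [5, 12].

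**Proposition 4.5.** *If $T$ is admissible, preserves (E), and $T2\to T1$ is finite, then $T$ is bounded.*

*Proof.* Let $t\in T1$. Locally, the fibre of $T2$ over $t$ is enumerated by $m$ elements for some $m\in\mathbb N$. Put $k=m+1$. We show that $t\notin R_k$.

Suppose that $x\in Tk$ is full and lies over $t$. For $0\le i\le k$, let $h_i:k\to2$ be $0$ on $\{r:r<i\}$ and $1$ elsewhere. The $k+1$ elements $Th_i(x)$ lie over $t$, so $Th_i(x)=Th_j(x)$ for some $i<j$. Define $g:k\to3$ by
$$g(r)=\begin{cases}0&r<i,\\1&i\le r<j,\\2&j\le r.\end{cases}$$
Then $d_0g=h_j$ and $d_1g=h_i$. Thus $Tg(x)$ lies in the equaliser of $Td_0$ and $Td_1$, which is $T\{0,2\}$. But $1\in g(k)=\operatorname{supp}Tg(x)$, a contradiction. ∎

## 5. Generic coefficients

**Definition 5.1.** A functor $F:\mathcal E\to\mathcal E'$ is *admissible* if, for every trivial covering $f$, it sends pullbacks along $f$ to quasi-pullbacks, and images of complemented subobjects under $Ff$ are complemented.

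For such an $F$, each functor $T_X(I)=F(I\cdot X)$ on $\mathbf{Fin}$ is admissible. Write $T=T_1$, and call $F$ *bounded* if $T$ is. Since $u\cdot X$ is a pullback of $u$, the transformation $T_X\Rightarrow T$ is quasi-cartesian at every map.

With $G_I\subseteq TI=FI$ as above, define
$$F^\circ\big((X_i)_{i\in I}\big)=F\Big(\sum_iX_i\Big)\times_{FI}G_I,\tag{5.1}$$
using the canonical map $\sum_iX_i\to I$. This is a functor $!\mathcal E\to\mathcal E'$. As $G_I$ is complemented, $F^\circ$ is a coproduct summand of the functor $(X_i)\mapsto F(\sum_iX_i)$.

**Proposition 5.2.** *Let $F$ be admissible. In each variable, $F^\circ$ preserves finite coproducts, and also colimits of any connected shape that $F$ preserves.*

*Proof.* Take $u:I\to J$ in $\mathbf{Fin}$ and a family $(X_i)_{i\in I}$, and put $Y_j=\sum_{u(i)=j}X_i$. Then $F^\circ((Y_j)_j)$ is the inverse image of $(Tu)^{-1}G_J$ in $F(\sum_iX_i)$.

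For a section $s$ of $u$, the injection $\sum_jX_{sj}\to\sum_iX_i$ is the pullback of $s:J\to I$. The functor $F$ preserves this pullback, because it sends coproduct injections to monos (again by kernel pairs). So the inverse image of $Ts(G_J)$ is $F^\circ((X_{sj})_j)$. Lemma 4.3(1) now gives
$$F^\circ\big((Y_j)_j\big)\cong\sum_sF^\circ\big((X_{sj})_j\big),$$
by the canonical map. This is the first claim, including the case of empty coproducts.

For the second claim, $\sum_iX_i$ preserves connected colimits in each variable, and a summand of a functor preserves every colimit that the functor does. ∎

The codiagonals $I\cdot X\to X$ induce a natural transformation $\eta:\widetilde{F^\circ}\Rightarrow F$.

**Proposition 5.3.** *If $F$ is admissible and bounded, then $\eta$ is invertible.*

*Proof.* By Lemma 4.4, $T_X$ is bounded and $F^\circ((X)_{i\in I})$ is the object of generic elements of $T_X(I)$. Apply Lemma 4.3 to $T_X$. Part (2) says that $\eta_X$ is mono, and part (3) says that it is epi. ∎

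All colimits are built from finite coproducts, filtered colimits and reflexive coequalisers. The two propositions therefore give the following.

**Corollary 5.4.** *An admissible bounded functor that preserves filtered colimits and reflexive coequalisers is analytic, with coefficients functor $F^\circ$.*

## 6. Characterisation of analytic functors

Consider the following properties of a functor between toposes:

1. it preserves sifted colimits;
2. it preserves finite maps;
3. it preserves quasi-pullbacks along finite maps;
4. it preserves the equaliser (E).

**Theorem 6.1.** *For a functor $F$ between Grothendieck toposes, the following are equivalent.*

- (i) *$F$ is analytic.*
- (ii) *$F$ has properties (1)–(4).*
- (iii) *$F$ is admissible and bounded, and preserves filtered colimits and reflexive coequalisers.*

*Proof.* Proposition 3.4 gives (i)⇒(ii). Properties (2) and (3) make $F$ admissible, and then (2) and (4) make it bounded by Proposition 4.5. So (ii)⇒(iii). Corollary 5.4 gives (iii)⇒(i). ∎

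**Remark 6.2.** The four properties are independent. The functor in item $k$ below has all of them except ($k$).

1. The functor $\mathbf{Set}^{\to}\to\mathbf{Set}$ taking a function to its image. It preserves coproducts and epis, and (2)–(4) follow from the description of finite maps of presheaves. If it had property (1), it would preserve all colimits. But it does not preserve the pushout of two copies of $(1\to1)$ under $(0\to1)$.
2. The functor $X\mapsto\operatorname{colim}_nX^{2^n}$ of locally constant functions on Cantor space. It sends $2\to1$ to an infinite map.
3. The subfunctor of $X^3$ of triples with at most two distinct entries [1]. The triples $(0,0,1)$ and $(0,1,1)$ have no common lift to $2\times2$.
4. The finite powerset functor. The subset $\{0,1,2\}$ has the same image under $d_0$ and $d_1$.

The second example is a filtered colimit of analytic functors. It therefore preserves every colimit, finite limit and finite quasi-limit that all analytic endofunctors of $\mathbf{Set}$ preserve. So a criterion without infinite limits must contain a condition of another kind, such as (2).

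Let $\mathcal{AF}[\mathcal E,\mathcal E']$ be the category of analytic functors and of natural transformations that are quasi-cartesian at finite maps.

**Corollary 6.3.** *The constructions $\widetilde{(-)}$ and $(-)^\circ$ give an equivalence between the category of coefficients functors, with all natural transformations, and $\mathcal{AF}[\mathcal E,\mathcal E']$. The latter are the hom-categories of a 2-category whose objects are the Grothendieck toposes.*

*Proof.* Let $\phi:M\Rightarrow M'$, and let $f:Y\to X$ be finite. Suppose that $y'\in\widetilde{M'}Y$ lies over $\widetilde\phi(x)$. Write $x=[u_1,\dots,u_n](t)$, where $f$ has enumerations over the $u_r$. Lemma 3.3 gives $y'=[s_{1,i_1},\dots,s_{n,i_n}](\phi t)$. Then $[s_{1,i_1},\dots,s_{n,i_n}](t)$ lies over both $x$ and $y'$. So $\widetilde\phi$ belongs to $\mathcal{AF}$. Conversely, by Lemma 4.4, each morphism of $\mathcal{AF}$ restricts to the functors (5.1), and the isomorphism $\eta$ is natural for these morphisms.

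Next we compute $(\widetilde M)^\circ$. We have
$$\widetilde M\Big(\sum_{j\in J}X_j\Big)=\sum_n\Big(\sum_{\varphi:n\to J}M\big((X_{\varphi r})_{r\in n}\big)\Big)\Big/\mathfrak S_n.$$
An element indexed by $\varphi$ has an image in $\widetilde MJ$ with support $\varphi(n)$. If $\varphi$ is bijective, this image is generic, since elements of degree $n$ have supports of size at most $n$. If $\varphi$ is onto but not bijective, it factors through a surjection onto $J+1$, and the image is not generic. The group $\mathfrak S_n$ permutes the bijections freely and transitively. Hence $(\widetilde M)^\circ\cong M$, naturally in $M$.

Identity functors are analytic. The properties in Proposition 3.4 are closed under composition, so analytic functors compose by Theorem 6.1. Properties (2) and (3) show that the 2-cells are closed under whiskering. ∎

## 7. Presheaf categories over groupoids

Let $\mathbb G$ and $\mathbb H$ be small groupoids, and let $F:\widehat{\mathbb G}\to\widehat{\mathbb H}$ be analytic. As $!\mathbb G$ is a groupoid, (2.2) becomes
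$$F\,X\,h\cong\sum_{(A,p)}\widehat{\mathbb G}[\mathrm SA,X]/K_p.\tag{7.1}$$
Here $(A,p)$ ranges over representatives of the isomorphism classes of elements $p\in P\,A\,h$, and $K_p\le\operatorname{Aut}(A)$ is the stabiliser of $p$. We call these groups the *stabilisers* of $F$. A group is *Artinian* if it has no infinite strictly descending chain of subgroups.

**Proposition 7.1.** *An analytic functor $\widehat{\mathbb G}\to\widehat{\mathbb H}$ preserves cofiltered limits iff all its stabilisers are Artinian.*

*Proof.* Coproducts of sets commute with connected limits, so we may treat a single summand $\widehat{\mathbb G}[\mathrm SA,-]/K$ of (7.1). The functor $\widehat{\mathbb G}[\mathrm SA,-]$, with values in $K$-sets, preserves limits. For a cofiltered diagram $(D_d)$ of $K$-sets, the fibre of
$$(\lim D_d)/K\to\lim(D_d/K)$$
over a compatible family of orbits $(O_d)$ is $(\lim O_d)/K$.

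Suppose that $K$ is Artinian. All transition maps between the $O_d$ are onto. If every $O_d$ received a non-injective one, we could form a tower of such maps and choose compatible points in it. Their stabilisers would descend strictly. So, for some $d$, all transition maps into $O_d$ are bijective. Then $\lim O\cong O_d$ is a single orbit, as required.

Suppose that $K$ is not Artinian. The subgroup $K'=K\cap\prod_i\operatorname{Aut}(A_i)$ is normal of finite index in $K$. Artinian groups are closed under subgroups and extensions, so some projection $\pi:K'\to\operatorname{Aut}(A_j)$ has non-Artinian image. In this image take a strictly descending chain $(C_n)$ and elements $c_n\in C_n\setminus C_{n+1}$. The groups $H_n=\langle c_m:m\ge n\rangle$ are countable and descend strictly.

Consider the tower
$$X_n=\mathrm y(A_j)/H_n+\sum_{i\ne j}1,$$
with the maps $q_n:\mathrm SA\to X_n$ defined summand by summand. The stabiliser of $q_n$ in $K$ is $\pi^{-1}H_n$. Let $O_n$ be its orbit. The points of $\lim O_n$ over $q_0$ form the limit of the coset spaces $H_n\backslash H_0$. This limit is uncountable, since all fibres of the transition maps have at least two elements. Two such points are in the same $K$-orbit only if they are related by $\pi^{-1}H_0$, which acts through the countable group $H_0$. So $\lim O_n$ has more than one orbit. ∎

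For example, the orbit functor from $\mathbb Z$-sets to sets preserves colimits and so is analytic. It sends every term of the tower $(\mathbb Z/2^n)_n$ to a point. It sends the limit, the 2-adic integers, to an uncountable set. This contradicts the statements about cofiltered limits in [5, Proposition 6.1 and Theorem 6.8].

**Lemma 7.2.** *Let $F$ be a functor between toposes that preserves quasi-pullbacks, and also preserves either filtered colimits or countable coproducts. Then $F$ preserves reflexive coequalisers.*

*Proof.* A map $e$ is epi iff the square with span $(e,e)$ and identity cospan is a quasi-pullback. So $F$ preserves epis.

Let $c:X\to Q$ be the coequaliser of a reflexive pair $R\rightrightarrows X$. Let $Z_n$ be the object of alternating zigzags of $2n$ edges of $R$. The endpoint maps $Z_n\to X\times_QX$ form a cover, and their images increase with $n$. Under either hypothesis, the $FZ_n$ therefore cover $F(X\times_QX)$.

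Two elements identified by $Fc$ come from $F(X\times_QX)$, and hence from some $FZ_n$. The projections to $FR$ then give a zigzag between them. As $Fc$ is epi, it is the coequaliser of $FR\rightrightarrows FX$. ∎

**Theorem 7.3.** *For $F:\widehat{\mathbb G}\to\widehat{\mathbb H}$, the following are equivalent.*

- (i) *$F$ is analytic.*
- (ii) *$F$ preserves filtered colimits, quasi-pullbacks and (E), and the map $F2\to F1$ has finite fibres.*
- (iii) *$F$ preserves filtered colimits, quasi-pullbacks, and the limit of the single tower of projections $1\leftarrow2\leftarrow2^2\leftarrow\cdots$.*
- (iv) *$F$ preserves filtered colimits and wide quasi-pullbacks.*

*Proof.* Assume (i). The functors $\widehat{\mathbb G}[\mathrm SA,-]$ in (7.1) preserve limits and epis. Passing to orbits preserves wide quasi-pullbacks, since orbits over a common orbit have representatives over a common point. With Proposition 3.4, this gives (ii) and (iv). On constant presheaves each $K_p$ acts through a finite group, so the Artinian case in the proof of Proposition 7.1 gives (iii).

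Conversely, assume one of (ii)–(iv). All subobjects in $\widehat{\mathbb H}$ are complemented, so $F$ is admissible. By Lemma 7.2 and Corollary 5.4, it remains to show that $F$ is bounded. Under (ii) this is Proposition 4.5.

In the other cases, suppose that $t\in F\,1\,h$ has a full element $y_n\in F\,n\,h$ above it for every $n\ge1$. For any set $I$, an element of $F\,I\,h$ comes from a finite subset of $I$. So its images under maps from $I$ to finite sets have supports of bounded size.

Under (iv), the $y_n$ have a common lift to $F(\prod_{n\ge1}n)\,h$, which contradicts this bound.

Under (iii), any element of $F(2^k)\,h$ over $t$ has a common lift with $y_{2^n}$ to $F(2^{k+n})\,h$. This lift has support of size at least $2^n$. Iterating for $n=1,2,\dots$ gives an element of $\lim_kF(2^k)\,h=F(2^{\mathbb N})\,h$ that again contradicts the bound. ∎

**Corollary 7.4.** *A functor $\widehat{\mathbb G}\to\widehat{\mathbb H}$ preserves filtered colimits, quasi-pullbacks and cofiltered limits iff it is analytic with Artinian stabilisers. For non-empty $\mathbb H$, this class contains all analytic functors iff every automorphism group of $\mathbb G$ is Artinian.*

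*Proof.* The first claim combines Theorem 7.3 and Proposition 7.1. For the second, each $\operatorname{Aut}(A)$ is a finite extension of a finite product of automorphism groups of $\mathbb G$. Conversely, every automorphism group of $\mathbb G$ is a stabiliser for the terminal functor $P$. ∎

The only infinitary condition left in Theorem 6.1 concerns colimits. Whether it is needed is a question of set theory.

**Theorem 7.5.** *The following are equivalent.*

- (i) *There is no measurable cardinal.*
- (ii) *A functor from a topos to a topos with enough points is analytic iff it preserves reflexive coequalisers and has properties (2)–(4).*
- (iii) *A functor between presheaf categories over groupoids is analytic iff it preserves quasi-pullbacks, finite maps and (E).*

*Proof.* Statement (i) says that every countably complete ultrafilter is principal. Assume it. The conditions in (ii) and (iii) have already been shown to be necessary, so let $F$ satisfy one of the two lists. Then $F$ is admissible and bounded, and $F\cong\widetilde{F^\circ}$ by Proposition 5.3.

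Let $L:\mathcal E\to\mathbf{Set}$ be obtained by fixing all but one variable of $F^\circ$ and taking the stalk at a point. It suffices to show that $L$ preserves colimits. It preserves finite coproducts by Proposition 5.2. It is a summand of a stalk of $F(-+C)$ for a fixed $C$. So it preserves finite maps, and also reflexive coequalisers in case (ii) or quasi-pullbacks in case (iii). By Lemma 7.2, it is enough in both cases to show that $L$ preserves coproducts.

The comparison $\sum_{i\in I}LX_i\to L(\sum_iX_i)$ is injective, because $L$ preserves finite coproducts. For the same reason, each $x\in L(\sum_iX_i)$ determines an ultrafilter
$$\mathcal U=\Big\{S\subseteq I:x\in L\Big(\sum_{i\in S}X_i\Big)\Big\}.$$
Suppose that $\mathcal U$ is not countably complete. Then there is $\nu:I\to\mathbb N$ with $S_k=\{i:\nu(i)\ge k\}\in\mathcal U$ for all $k$. The map $f:\sum_i\nu(i)\cdot X_i\to\sum_iX_i$ is finite, and its domain has $k\cdot\sum_{i\in S_k}X_i$ as a summand. So the fibre of $Lf$ over $x$ has at least $k$ elements for every $k$, which is impossible. Hence $\mathcal U$ is principal, and $x$ lies in some $LX_i$.

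If (i) fails, take the ultrapower functor $X\mapsto X^I/\mathcal U$ on $\mathbf{Set}$ for a non-principal countably complete ultrafilter $\mathcal U$. It preserves finite limits and epis. Every function $I\to\mathbb N$ is constant on a set in $\mathcal U$. Applied to sizes of fibres and to lengths of zigzags, this shows that the functor preserves finite maps and coequalisers. It is not analytic, since the class of $\mathrm{id}_I$ comes from no finite subset of $I$. So (ii) and (iii) both fail. ∎

## 8. Higher toposes

In this section $\mathcal E$ and $\mathcal E'$ are $n$-toposes in the sense of J. Lurie [13], with $2\le n\le\infty$. Limits and colimits are $\infty$-categorical. Analytic functors are defined by Definition 2.1 and the colimit over $\mathbf B$ in (2.1), with $!\mathcal E=\coprod_k(\mathcal E^k)_{h\mathfrak S_k}$. For slices of the $\infty$-category of spaces, these are the analytic functors of [9].

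A *finite covering* is a map that becomes a trivial covering after pullback along an effective epimorphism. Finite coverings are 0-truncated, and are stable under pullback and composition.

We use the following standard facts [13, Theorems 6.1.3.9 and 6.4.1.5, §6.2.3]. Colimits are universal and coproducts are disjoint. The injections into a colimit are jointly an effective epimorphism, and pullback along an effective epimorphism reflects equivalences. The 0-truncated objects of any slice form a Grothendieck topos, closed in the slice under limits and coproducts, whose epis are the effective ones. Finally, 0-truncated maps satisfy descent.

Call a morphism $f'\to f$ of the arrow category *cartesian* if it is a pullback square. The facts above give two principles.

- **Descent.** Consider a diagram of finite coverings $f_d$ and cartesian morphisms. Its colimit $f$ is a finite covering, and each $f_d\to f$ is cartesian.
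- **Cancellation.** Given $f''\to f'\to f$, suppose that $f''\to f'$ and $f''\to f$ are cartesian, and that $f''\to f'$ is an effective epimorphism on codomains. Then $f'\to f$ is cartesian.

**Lemma 8.1.** *A colimit-preserving functor $L:\mathcal E\to\mathcal E'$ preserves finite coverings and pullbacks along them. Every transformation $L\Rightarrow L'$ between such functors is cartesian at finite coverings.*

*Proof.* For trivial coverings both claims follow from the preservation of coproducts. Let $f:Y\to X$ be a finite covering, trivialised by an effective epimorphism $X_0\to X$ with Čech nerve $X_\bullet$. The pullbacks $f_\bullet$ of $f$ to $X_\bullet$ form a cartesian diagram of trivial coverings with colimit $f$. Thus $Lf_\bullet$ is such a diagram with colimit $Lf$. By descent, $Lf$ is a finite covering and $Lf_0\to Lf$ is cartesian. Moreover $LX_0\to LX$ is an effective epimorphism.

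Let $f'\to f$ be cartesian, and let $f'_0$ be the base change of $f'$ along $X_0\to X$. The same argument applies to $Lf'_0\to Lf'$. The composite $Lf'_0\to Lf_0\to Lf$ is cartesian, so $Lf'\to Lf$ is cartesian by cancellation. Similarly $Lf_0\to L'f_0\to L'f$ is cartesian, and hence so is $Lf\to L'f$. ∎

**Theorem 8.2.** *For $2\le n\le\infty$, a functor between $n$-toposes is analytic iff it preserves sifted colimits, finite coverings, and pullbacks along finite coverings.*

*Proof.* Let $F=\widetilde M$ be analytic. It preserves sifted colimits as in Proposition 3.4. Let $f'\to f$ be a cartesian morphism of finite coverings, and write $M_kf=M(f,\dots,f)$ with $k$ arguments. Changing one variable at a time, Lemma 8.1 exhibits $M_kf$ as a composite of finite coverings.

In the same way, the square $M_kf'\to M_kf$ is pasted from a $k\times k$ grid of squares. Each diagonal square is the image of $f'\to f$ under a colimit-preserving functor. Each other square is the naturality square, at $f$ or $f'$, of a transformation between two such functors. All of them are pullbacks by Lemma 8.1, so $M_kf'\to M_kf$ is cartesian.

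Since $\mathbf B$ is a groupoid, descent applies to the colimit (2.1). So $Ff$ is a finite covering and each $M_kf\to Ff$ is cartesian, and likewise for $f'$. Cancellation applied to $\sum_kM_kf'\to Ff'\to Ff$ shows that $Ff'\to Ff$ is cartesian.

Conversely, let $F$ have the three properties. Let $\mathcal D$ be the Grothendieck topos of 0-truncated objects of $\mathcal E'/F1$. The assignment $TI=(FI\to F1)$ defines a functor $T:\mathbf{Fin}\to\mathcal D$. It preserves pullbacks and the terminal object, hence all finite limits, including (E). Each $Tu$ is finite in $\mathcal D$, as one sees by taking the 0-truncation over $F1$ of a trivialising cover and its sections. So $T$ is admissible, and it is bounded by Proposition 4.5.

Let $G_I\subseteq FI$ be the objects of generic elements of $T$, and let $V_k$ be the image of $G_k$ in $F1$. By Lemma 4.3, $F1=\sum_kV_k$, and $\mathfrak S_k$ acts transitively on the fibres of $G_k\to V_k$. The action is also free. Indeed, an element fixed by $\sigma$ lies in $T(\operatorname{Fix}\sigma)$, because $T$ preserves equalisers, and so it is full only if $\sigma=\mathrm{id}$. Thus $G_k\to V_k$ is an $\mathfrak S_k$-torsor, and in $\mathcal E'$ we have
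$$\operatorname*{colim}_{I\in\mathbf B}G_I\simeq F1.$$

Define the summand $F^\circ$ of $(X_i)\mapsto F(\sum_iX_i)$ by (5.1). The proof of Proposition 5.2 uses only Lemma 4.3(1), the preservation of pullbacks along coproduct injections, and the disjointness and universality of coproducts. It therefore shows that $F^\circ$ preserves finite coproducts and sifted colimits in each variable. These generate all colimits, since coproducts are filtered colimits of finite ones and pushouts are geometric realisations of finite coproducts. So $F^\circ$ is a coefficients functor.

Finally, $F$ preserves pullbacks along $I\to1$ for finite $I$, so $F(I\cdot X)\simeq FX\times_{F1}FI$, naturally in $I$ and $X$. By universality of colimits,
$$\widetilde{F^\circ}X\simeq\operatorname*{colim}_{I\in\mathbf B}\,(FX\times_{F1}G_I)\simeq FX,$$
naturally in $X$. ∎
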